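\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\one{{\mathbf 1}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cA{{\mathcal A}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}
\def\Lam{\Lambda}
\def\HS{{\rm HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Localisation of two particles on a line\\
with a non-decaying interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove spectral and dynamical localisation for two particles on $\Z$ in an
IID potential, with no decay assumption on their interaction. For densities with
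a power-law or log-normal tail, the whole spectrum is localised at large
disorder, with one threshold for all interactions, bounded or not. For bounded
interactions we also treat the Cauchy distribution at every disorder, and the
uniform distribution at large disorder outside an energy window of fixed length.
\end{abstract}

\section{The two-particle model with an arbitrary interaction.
Green's function bounds and localisation}

We study two quantum particles on $\Z$ which move in a common random potential
and whose interaction need not weaken as they separate. We first reduce
localisation to a bound on Green's functions at a fixed energy
(Theorem \ref{reduction}). We then prove this bound by a multi-scale analysis
(MSA) in which entire rows and columns of a box are allowed to be singular. For
the Cauchy distribution we also give a direct proof, valid at any disorder. The
main results are Theorems \ref{main1}--\ref{main3}.

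Points of $\Z^2$ are written $\bx=(x_1,x_2)$, and
$\|\bx\|=\max(|x_1|,|x_2|)$. We write $\bx\sim\by$ if
$|x_1-y_1|+|x_2-y_2|=1$. The Hamiltonian acts in $\ell_2(\Z^2)$ by
\begin{equation}\label{H}
H\psi(\bx)=\Delta\psi(\bx)+\big[U(\bx)+gV(x_1)+gV(x_2)\big]\psi(\bx),
\quad \Delta\psi(\bx)=\sum_{\by\sim\bx}\psi(\by).
\end{equation}
Here $g>0$, the interaction $U:\Z^2\to\R$ is non-random, and the variables
$V(z)$, $z\in\Z$, are IID with a bounded density $p$. Since $\|\Delta\|=4$,
the operator $H$ is self-adjoint on the domain of its multiplication part.

For interactions of finite range, localisation at large disorder was proved, in
every dimension, by Chulaevsky and Suhov \cite{CS2,CS3} and by Aizenman and
Warzel \cite{AW}; see also \cite{KN}. Sub-exponentially decaying interactions
are treated in \cite{C2,CS4,FW}. Fauser and Warzel \cite{FW} also allow
sufficiently fast polynomial decay, near the bottom of the spectrum of a
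continuum model. All these proofs use the fact that distant particles almost
decouple, so that $H$ is locally close to a sum of one-particle operators. The
Wegner-type bounds of \cite{CS1}, however, need no decay of $U$. This raises the
question whether localisation needs it.

The difficulty is that a square with $L^2$ sites carries only $O(L)$ random
variables. An atypical stretch of $V$ affects an infinite strip in $\Z^2$, and
for general $U$ the variables do not separate in that strip. The closest result
known to us concerns quasi-periodic potentials: Bourgain and Kachkovskiy
\cite{BK} allow non-decaying interactions of low complexity. For potentials of
cosine type they exclude some energy intervals.

We use one of the following two conditions on $p$.

\medskip\noindent
{\bf (T)} {\sl There are $a_0\ge1$ and $t_0>1$ such that
$p(t)\ge\exp(-(\ln t)^{a_0})$ for all $t\ge t_0$, or the same holds for
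$p(-t)$.}

\medskip\noindent
{\bf (E)} {\sl The density $p$ vanishes outside a bounded interval $[v_-,v_+]$,
and there are $c,\kappa>0$ such that $\P\{V(0)\le v_-+t\}$ and
$\P\{V(0)\ge v_+-t\}$ are at least $ct^\kappa$ for $0<t\le1$.}

\medskip\noindent
Condition (T) covers the Cauchy, Student and Pareto distributions, as well as
the log-normal one, which has all moments finite. Condition (E) covers the
uniform distribution.

Since the particles may exchange places, decay is measured in the symmetrised
distance
$$d_S(\bu,\bv)=\min\{\|\bu-\bv\|,\|\sigma\bu-\bv\|\},\qquad
\sigma(u_1,u_2)=(u_2,u_1).$$
For $\theta\in(0,1)$ and $r\ge1$ set
$$\eps_\theta(r)=\exp\big(-\exp((\ln r)^\theta)\big).$$
This function decays faster than any power of $r$. The letter $J$ always
denotes a closed energy interval of length one.

\begin{Def}\label{loc}
We say that $H$ is localised in $J$ if the following hold.

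{\rm (a)} With probability one, the spectrum of $H$ in $J$ is pure point, and
each eigenfunction $\Psi$ with eigenvalue in $J$ obeys
$|\Psi(\bx)|\le C_{\Psi,\zeta}\,e^{-\|\bx\|^\zeta}$ for every $\zeta\in(0,1)$.

{\rm (b)} There are $C<\infty$ and $\theta\in(0,1)$ such that for all
$\bu,\bv\in\Z^2$
\begin{equation}\label{efc}
\E\sup_{|f|\le1}\big|\langle\delta_\bu,f(H)\one_J(H)\delta_\bv\rangle\big|
\le C\,\eps_\theta\big(1+d_S(\bu,\bv)\big),
\end{equation}
the supremum being over Borel functions.
\end{Def}

As $d_S(\bu,\bv)\ge\|\bu-\bv\|-|u_1-u_2|$, property (b) gives strong dynamical
localisation of all orders:
$\E\sup_t\sum_\bv\|\bv\|^s|\langle\delta_\bv,e^{-itH}\one_J(H)\delta_\bu
\rangle|^2<\infty$ for every $s>0$.

\begin{Thm}\label{main1}
Assume {\rm (T)}. There is $g^*<\infty$, depending only on $p$, such that for
every $g\ge g^*$ and every function $U:\Z^2\to\R$, the operator $H$ is localised
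in every $J$. In particular, its spectrum is almost surely pure point.
\end{Thm}

\begin{Thm}\label{main2}
Assume {\rm (E)}. There is $g^*<\infty$, depending only on $p$, such that for
every $g\ge g^*$ and every bounded $U$, the operator $H$ is localised in every
$J$ contained in
\begin{equation}\label{window}
\big\{E:\ |E-g(v_-+v_+)|\ge\|U\|_\infty+6\big\}.
\end{equation}
\end{Thm}

\begin{Thm}\label{main3}
Let $p(t)=\pi^{-1}(1+t^2)^{-1}$. For every $g>0$ and every bounded $U$, the
operator $H$ is localised in every $J$.
\end{Thm}

The exceptional null set may depend on $U$ and $g$. No symmetry or translation
invariance of $U$ is required. When $U\circ\sigma=U$, the conclusions pass to the
bosonic and fermionic subspaces. Theorem \ref{main1} includes the
one-dimensional Coulomb interaction $\pm|x_1-x_2|$, and disordered interactions
of the kind proposed in \cite{MGS}. It may also be read as a statement about one
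particle on $\Z^2$: one random variable per row and column localises it in any
background potential.

These theorems do not answer the above question in full. The window left out of
\eqref{window} has length independent of $g$, while the spectrum spreads over a
range of about $2g(v_+-v_-)$, but we do not know what happens inside the window.
Gaussian disorder, higher dimensions and three or more particles are not
covered. The decay that we prove is slower than exponential.

For a finite set $\Lam\subset\Z^2$, let $H_\Lam$ be the restriction of $H$ to
$\ell_2(\Lam)$ and $G_\Lam=G_\Lam(E)=(H_\Lam-E)^{-1}$. These depend only on the
$V(z)$ with $z\in\Pi\Lam$, where $\Pi\Lam\subset\Z$ is the set of all
coordinates of points of $\Lam$. A \emph{boundary edge} of $\Lam$ is a pair
$(\bv,\bw)$ with $\bv\in\Lam$, $\bw\notin\Lam$ and $\bv\sim\bw$. If
$(H-E)\psi=0$ on $\Lam$ and $E\notin\spec H_\Lam$, then
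\begin{equation}\label{poisson}
\psi(\bu)=-\sum_{(\bv,\bw)}G_\Lam(\bu,\bv)\psi(\bw),\qquad\bu\in\Lam,
\end{equation}
where the sum is over the boundary edges. The box
$\Lam_L(\bu)=\{\bx:\|\bx-\bu\|\le L\}$ has $4(2L+1)$ of them. Summing over these,
put
$$\gamma_L(\bu,E)=\sum_{(\bv,\bw)}\big|G_{\Lam_L(\bu)}(\bu,\bv)\big|,$$
with $\gamma_L=\infty$ if $E\in\spec H_{\Lam_L(\bu)}$. When $\gamma_L$ is finite,
every solution on $\Lam_L(\bu)$ satisfies
\begin{equation}\label{contract}
|\psi(\bu)|\le\gamma_L(\bu,E)\max_{\|\bw-\bu\|=L+1}|\psi(\bw)|.
\end{equation}

\begin{Def}
A point $\bu$ is $(E,L)$-singular if $\gamma_L(\bu,E)>1/2$.
\end{Def}

All three theorems are obtained from the following criterion.

\begin{Thm}\label{reduction}
Suppose that for some $\theta\in(0,1)$ and $L_*<\infty$,
$$
{\bf (G.}J{\bf )}\qquad
\P\{\gamma_L(\bu,E)>\eps_\theta(L)\}\le\eps_\theta(L)
\quad\text{for all }L\ge L_*,\ \bu\in\Z^2,\ E\in J.
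$$
Then $H$ is localised in $J$.
\end{Thm}

Its proof, in Section 2, combines known arguments. The passage from one energy
to an interval follows \cite{ETV,C1}, the decay of eigenfunctions follows
\cite{DK}, and the dynamical bound follows \cite{GK}. The new work is the proof
of (G.$J$) in Sections 3--7. There we use large values of the potential as
barriers, an idea which goes back to Simon and Spencer \cite{SS}.

\section{Proof of Theorem \ref{reduction}}

Let $\rho\ge1$ be an upper bound for the density of $gV(0)$. We need the
following lemma of Stollmann \cite{St}.

\begin{Lem}\label{stollmann}
Let $\Phi:\R^n\to\R$ be continuous and non-decreasing in each variable, with
$\Phi(v_1+t,\dots,v_n+t)\ge\Phi(v_1,\dots,v_n)+t$ for $t\ge0$. Let
$X_1,\dots,X_n$ be independent, with densities bounded by $\rho$. Then
$\Phi(X_1,\dots,X_n)$ falls in a given interval of length $\eps$ with
probability at most $n\rho\eps$.
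\end{Lem}

\begin{Lem}[cf.\ \cite{CS1}]\label{wegner}
For every $U$, finite $\Lam$, $E\in\R$ and $\eps>0$,
$$
{\bf (W1)}\qquad\P\{\dist(E,\spec H_\Lam)\le\eps\}\le4\rho|\Lam|^2\eps .
$$
If $d_S(\bu,\bv)>2L$, then
$$
{\bf (W2)}\qquad
\P\{\dist(\spec H_{\Lam_L(\bu)},\spec H_{\Lam_L(\bv)})\le\eps\}
\le2\rho(2L+1)^5\eps .
$$
\end{Lem}

\begin{proof}
For (W1), apply Lemma \ref{stollmann} to each ordered eigenvalue, as a function
of the at most $2|\Lam|$ variables $gV(z)$, $z\in\Pi\Lam$.

For (W2), either the smaller coordinates of $\bu$ and $\bv$, or the larger ones,
differ by more than $2L$. Hence one of the two points, say $\bu$, has a
coordinate $u_i$ at distance more than $2L$ from both $v_1$ and $v_2$. Condition
on $V$ outside $[u_i-L,u_i+L]$. This fixes $H_{\Lam_L(\bv)}$. Now apply Lemma
\ref{stollmann}, with $n=2L+1$, to each of the $(2L+1)^4$ differences of
eigenvalues.
\end{proof}

By (W1), for fixed $E$ all the matrices $G_\Lam(E)$ exist almost surely. We use
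this without further comment.

\begin{Lem}\label{elim}
Assume {\rm (G.$J$)} and put $\eta(L)=\eps_\theta(L)^{1/9}$. Let $L$ be large and
$d_S(\bu,\bv)>2L$. Outside an event of probability at most $\eta(L)$,
\begin{equation}\label{either}
\min\{\gamma_L(\bu,E),\gamma_L(\bv,E)\}\le\eta(L)\quad\text{for all }E\in J.
\end{equation}
\end{Lem}

\begin{proof}
Write $\eps_\theta(L)=\delta^8$. By Fubini's theorem and Markov's inequality,
with probability at least $1-\delta^4$ the set
$\{E'\in J:\gamma_L(\bu,E')>\delta^8\}$ has measure at most $\delta^4$. Each
$E\in J$ is then within $2\delta^4$ of some $E'$ with
$\gamma_L(\bu,E')\le\delta^8$. If $\dist(E,\spec H_{\Lam_L(\bu)})\ge2\delta$, the
resolvents at $E$ and $E'$ differ in norm by at most $\delta^2$, so
$$\gamma_L(\bu,E)\le\delta^8+4(2L+1)\delta^2\le\eta(L).$$
The same applies to $\bv$. Thus, outside an event of probability $2\delta^4$,
failure of \eqref{either} forces the two spectra to be within $4\delta$ of each
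other. By (W2), the total probability is at most
$2\delta^4+8\rho(2L+1)^5\delta\le\eta(L)$.
\end{proof}

We recall the expansion in generalised eigenfunctions. Given $\bu,\bv$, put
$T(\bw)=(1+\dist(\bw,\{\bu,\bv\}))^2$ and
$$\mu_{\bw,\bw'}(\cdot)=\langle\delta_\bw,\one_{(\cdot)}(H)\delta_{\bw'}\rangle,
\qquad\mu=\sum_\bw T(\bw)^{-2}\mu_{\bw,\bw}.$$
The measure $\mu$ has the same null sets as the spectral resolution of $H$, and
its mass is bounded by an absolute constant $C_0$. By the Cauchy--Schwarz
inequality, the densities $\varphi_E(\bw,\bw')=(d\mu_{\bw,\bw'}/d\mu)(E)$ satisfy
\begin{equation}\label{kernel}
|\varphi_E(\bw,\bw')|\le T(\bw)T(\bw').
\end{equation}
Each $\delta_\bw$ lies in the domain of $H$. Hence, for $\mu$-almost every $E$,
the kernel $\varphi_E$ solves the eigenvalue equation in each variable. It is not
zero, as $\sum_\bw T(\bw)^{-2}\varphi_E(\bw,\bw)=1$.

To prove (b), we may assume that $d_S(\bu,\bv)$ is large. Take
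$L=\lfloor d_S(\bu,\bv)/3\rfloor$. On the event \eqref{either}, the bounds
\eqref{contract} and \eqref{kernel} give
$|\varphi_E(\bu,\bv)|\le(L+2)^2\eta(L)$ for $\mu$-almost every $E\in J$. The
supremum in \eqref{efc} equals $\int_J|\varphi_E(\bu,\bv)|\,d\mu(E)$ and never
exceeds $1$. Its expectation is therefore at most $(C_0(L+2)^2+1)\eta(L)$. This
proves (b), with $\theta/2$ in place of $\theta$.

To prove (a), fix $\bu$ and a rational $\zeta\in(0,1)$. For an integer $R$ put
$L=\lfloor R^{(1-\zeta)/2}\rfloor$. The series $\sum_R R^2\eta(L)$ converges. By
Lemma \ref{elim} and the Borel--Cantelli lemma, almost surely \eqref{either}
holds for all large $R$ and all $\bv$ with $R/2\le\|\bv-\bu\|\le2R$. Fix a sample
for which this is true for every $\bu$ and $\zeta$.

Let $\Psi$ be a polynomially bounded solution of $H\Psi=E\Psi$, with $E\in J$ and
$\Psi(\bu)\ne0$. By \eqref{contract}, $\gamma_L(\bu,E)>\eta(L)$ for all large
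$L$. So for large $R$ we have $\gamma_L(\bv,E)\le\eta(L)\le e^{-1}$ throughout
the above annulus. Starting from a point $\bx$ with $\|\bx-\bu\|=R$, we can
iterate \eqref{contract} $\lfloor R/(2L+2)\rfloor$ times, and obtain
$$|\Psi(\bx)|\le CR^{C}\exp\big(-R^{(1+\zeta)/2}/5\big).$$
This is the required decay. In particular, $\mu$-almost every $E\in J$ is an
eigenvalue. There are countably many eigenvalues, so the spectrum in $J$ is pure
point. Theorem \ref{reduction} is proved. \qed

\section{The MSA scheme. Barriers and the initial step}

In Sections 3--5 we take $g\ge1$ and $\rho=\max(1,\|p\|_\infty)$, and the energy
$E$ is fixed. The induction on scales descends from \cite{FS,DK}. Apart from
Lemma \ref{stollmann} and its consequences, the inductive step uses the
distribution of $V$ only through property (B) below. Intervals such as $I$ and
$B$ are intervals of $\Z$. For a rectangle $I\times Y$, the set $I\times\{y\}$ is
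called row $y$, and $G_{I\times Y}(y,y')$ is the $|I|\times|I|$ block of the
resolvent between rows $y$ and $y'$.

\begin{Def}
Let $B=[z,z']$. The rectangle $I\times B$ is a $W$-barrier if
$E\notin\spec H_{I\times B}$ and $\|G_{I\times B}(z,z')\|\le W^{-8}$.
\end{Def}

\noindent
{\bf (B)} {\sl For every integer $W\ge W_0$ there is an integer $q\in[1,W]$ such
that, whenever $|I|\le W$, $|B|=q$ and $I\cap B=\emptyset$,
$$\P\{I\times B\text{ is a $W$-barrier}\mid V(x),\ x\in I\}
\ge\exp(-(\ln W)^a)\quad\text{a.s.}$$
The same holds with the two coordinates interchanged.}

\begin{Lem}\label{barrier}
Under the assumptions of Theorem \ref{main1}, property {\rm (B)} holds for all
$g\ge1$ and all $E$. Under those of Theorem \ref{main2}, it holds for all
$g\ge1$ and all $E$ in the set \eqref{window}. In both cases the constants
$a\ge2$ and $W_0$ depend only on $p$.
\end{Lem}

This lemma is proved in Section 7. The scheme has the following parameters.

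\smallskip
$\bullet$ The exponent $a$ and the width $W_0$ come from (B), and $b=a+1$.

$\bullet$ The length $n(W)=\lceil\exp(3(\ln W)^a)\rceil$ is a distance over which
Green's functions decay along a strip of width $W$.

$\bullet$ The scales are the integers
$L_{k+1}=\lceil\exp((\ln L_k)^b)\rceil$, $k\ge0$.

$\bullet$ The initial scale $L_0$ is large in terms of $a$, $W_0$ and $\rho$
only. It is chosen before $g$.

\smallskip
For large $L_0$ we have, for all $k$,
\begin{equation}\label{scales}
\ln L_{k+2}\le(\ln L_k)^{b^3},\qquad\ln L_{k+3}\le(\ln L_k)^{b^4},\qquad
L_k^3\,n(L_k^4)\le L_{k+1}.
\end{equation}
The last inequality holds because $b>a$. The property to be propagated is
$$
{\bf (S.}k{\bf )}\qquad
\P\{\bu\text{ is $(E,L_k)$-singular}\}\le L_{k+2}^{-3}
\quad\text{for all }\bu\in\Z^2.
$$

\begin{Thm}\label{initial}
Given $L_0$, there is $g^*=g^*(L_0,a,\rho)\ge1$ such that {\rm (S.0)} holds for
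all $g\ge g^*$, all $U$ and all $E$.
\end{Thm}

\begin{proof}
Suppose that $|U(\bx)+gV(x_1)+gV(x_2)-E|\ge4+8(2L_0+1)$ throughout
$\Lam_{L_0}(\bu)$. Then $\|G_{\Lam_{L_0}(\bu)}\|\le1/(8(2L_0+1))$, and $\bu$ is
not singular. The sum $V(x_1)+V(x_2)$ has a density bounded by $\rho$, also when
$x_1=x_2$. So the supposition fails with probability at most
$2\rho(2L_0+1)^2(16L_0+12)/g$, which is below $L_2^{-3}$ for large $g$.
\end{proof}

\begin{Thm}\label{step}
Assume {\rm (B)}, and let $L_0$ be large in terms of $a,W_0,\rho$. If
{\rm (S.$k$)} holds, then for all $\bu$ and all integers
$R\in[L_{k+1},L_{k+2}]$,
\begin{equation}\label{stepbound}
\P\{\gamma_R(\bu,E)>e^{-L_k}\}\le e^{-L_k}.
\end{equation}
\end{Thm}

Sections 4 and 5 contain the proof.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $a,W_0$ from Lemma \ref{barrier}, then $L_0$ from Theorem \ref{step}, and
then $g^*$ from Theorem \ref{initial}. All of them depend only on $p$. By
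\eqref{scales} we may assume that $e^{-L_k}\le L_{k+3}^{-3}$ for all $k$. Then
\eqref{stepbound} with $R=L_{k+1}$ implies (S.$k+1$), so \eqref{stepbound} holds
for all $k$. For $R\le L_{k+2}$, the first inequality in \eqref{scales} gives
$e^{-L_k}\le\eps_\theta(R)$ with $\theta=b^{-3}$. Hence (G.$J$) holds with
$L_*=L_1$, and Theorem \ref{reduction} applies.
\end{proof}

\section{Long narrow rectangles}

When the first particle is confined to an interval $I$, the second one moves on
a line and has $|I|$ internal states. We assume nothing about the values of $V$
on $I$ when looking for barriers. We show that the rare barriers supplied by (B)
are enough to stop this motion. The argument uses fractional moments \cite{AM}
of resolvent blocks, as is done for band matrices in \cite{Sch}.

Fix an integer $W\ge\max(W_0,32\rho)$ and an interval $I$ with $|I|\le W$. In
this section $G_Y$ stands for $G_{I\times Y}$. Adjacent rows are coupled by the
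identity matrix. So for $\alpha\le y\le w<y'\le\beta$, the resolvent identity
gives
\begin{align}
G_{[\alpha,\beta]}(y,y')
&=-G_{[\alpha,w]}(y,w)\,G_{[\alpha,\beta]}(w+1,y'),\label{r1}\\
G_{[\alpha,\beta]}(y,y')
&=-G_{[\alpha,\beta]}(y,w)\,G_{[w+1,\beta]}(w+1,y').\label{r2}
\end{align}
It is essential that the next bound does not depend on the length of $Y$.

\begin{Lem}\label{apriori}
If $y,y'\in Y\setminus I$, possibly equal, then
$$\E\big[\|G_Y(y,y')\|^{1/2}\ \big|\ V(z),\ z\ne y,y'\big]\le W.$$
\end{Lem}

\begin{proof}
As $y,y'\notin I$, the variables $V(y)$ and $V(y')$ occur only in rows $y$ and
$y'$. The restriction of $G_Y$ to these rows is the inverse of a Schur
complement of size at most $2W$. This complement is a Hermitian matrix
independent of $V(y),V(y')$, plus $gV(z)$ times the identity on each row
$z\in\{y,y'\}$. Lemma \ref{stollmann}, applied to its eigenvalues, bounds the
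conditional probability of $\{\|G_Y(y,y')\|>t\}$ by $8\rho W/t$. Integration
bounds the moment by $2(8\rho W)^{1/2}\le W$.
\end{proof}

Let $q$ be as in (B) and $M=\lceil\exp(2(\ln W)^a)\rceil$. A \emph{cell} is an
interval $[s,t]$ disjoint from $I$, with $t=s+M(q+1)$. We call the sites
$s+i(q+1)$, $0\le i\le M$, its \emph{spacers}. Between them lie $M$ intervals
$B_1,\dots,B_M$ of $q$ sites each.

\begin{Lem}\label{cell}
If $[s,t]$ is a cell and $\alpha\le s$, then
$$\E\big[\|G_{[\alpha,t]}(s,t)\|^{1/4}\ \big|\ V(z),\ z\notin[s,t]\big]
\le e^{-2}.$$
\end{Lem}

\begin{proof}
Let $\cG$ be generated by all $V(z)$ except those at the spacers. Whether
$I\times B_i$ is a $W$-barrier depends only on $V$ in $I\cup B_i$, so it is
decided by $\cG$. Suppose that there is such an $i$, and let $B_i=[z,z']$ be the
first one. By \eqref{r2} and then \eqref{r1},
$$G_{[\alpha,t]}(s,t)
=G_{[\alpha,t]}(s,z-1)\;G_{[z,z']}(z,z')\;G_{[z,t]}(z'+1,t).$$
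The middle factor has norm at most $W^{-8}$. The sites $s$, $z-1$, $z'+1$, $t$
are spacers, so Lemma \ref{apriori} applies to the outer factors conditionally
on $\cG$. The Cauchy--Schwarz inequality gives
$$\E\big[\|G_{[\alpha,t]}(s,t)\|^{1/4}\mid\cG\big]
\le W^{-2}\,W^{1/2}\,W^{1/2}=W^{-1}.$$
If there is no barrier, this conditional expectation is still at most $W^{1/2}$,
by Lemma \ref{apriori}. Given $V$ outside the cell, the $M$ barrier events are
independent. By (B), none of them occurs with probability at most
$\exp(-Me^{-(\ln W)^a})\le e^{-W}$. Finally, $W^{-1}+W^{1/2}e^{-W}\le e^{-2}$
for $W\ge32$.
\end{proof}

\begin{Thm}\label{wire}
Assume {\rm (B)}, and let $W$ be large in terms of $a,W_0,\rho$. Let $|I|\le W$,
$y\in\Z$, $n=n(W)$ and $Y=[y-n,y+n]$. With probability at least $1-e^{-W/2}$,
\begin{equation}\label{wirebound}
\|G_{I\times Y}(y,y\pm n)\|\le e^{-W}.
\end{equation}
The same holds with the two coordinates interchanged.
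\end{Thm}

\begin{proof}
The set $[y+1,y+n-1]\setminus I$ contains an interval with at least $(n-1-W)/2$
sites. For large $W$ this exceeds $W(M(q+1)+1)$. So it contains $W$ consecutive
cells $[t_{j-1}+1,t_j]$, $1\le j\le W$. Put
$\Gamma_j=G_{[y-n,t_j]}(t_{j-1}+1,t_j)$. Repeated use of \eqref{r1} gives
\begin{equation}\label{product}
G_Y(y,y+n)=\pm\,G_{[y-n,t_0]}(y,t_0)\;\Gamma_1\cdots\Gamma_W\;G_Y(t_W+1,y+n).
\end{equation}
The matrices $\Gamma_1,\dots,\Gamma_{j-1}$ do not depend on $V$ in the $j$th
cell. By Lemma \ref{cell} and induction,
$\E\prod_j\|\Gamma_j\|^{1/4}\le e^{-2W}$. Hence
$\prod_j\|\Gamma_j\|\le e^{-4W}$ with probability at least $1-e^{-W}$.

By (W1), each of the two outer factors in \eqref{product} has norm at most
$e^W$, except with probability $4\rho W^2(2n+1)^2e^{-W}$. This gives
\eqref{wirebound} for $y+n$. For $y-n$ we read the rows in the opposite order.
The notion of a barrier is unchanged, since $G_B(z',z)=G_B(z,z')^*$. As
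$\ln n=o(W)$, the exceptional probabilities add up to at most $e^{-W/2}$.
\end{proof}

\section{Singular rows and columns. The inductive step}

In the usual MSA, a large box contains only a few singular sub-boxes. We make no
such claim here, since one atypical stretch of $V$ may spoil a whole column. The
proof of Theorem \ref{step} runs instead as follows.

\begin{enumerate}
\item Singular points which share no random variables are few. So all singular
points are covered by a few horizontal and vertical strips.
\item With very high probability, every long narrow rectangle obeys Theorem
\ref{wire} and is not too close to resonance.
\item Near one strip, a solution decays across the strip because there are no
singular points beside it, and along the strip by Theorem \ref{wire}. This
fails only near the crossings of strips.
\item There are few crossings, so a wide annulus avoids them all.
\end{enumerate}

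\begin{proof}[Proof of Theorem \ref{step}]
Write $L=L_k$, $\Lam=\Lam_R(\bu)$, $W=L^4$ and $n=n(W)$. ``Singular'' means
$(E,L)$-singular. By \eqref{scales},
\begin{equation}\label{sizes}
W^3\le n\le R/L^3,\qquad\ln R\le(\ln L)^{b^3}.
\end{equation}
In particular, any fixed power of $R$ is $e^{o(L)}$. All the inequalities below
hold once $L_0$ is large.

\smallskip
\emph{Step 1.} Call $\bx$ and $\by$ separated if $|x_i-y_j|>2L$ for all
$i,j\in\{1,2\}$. For pairwise separated points the sets $\Pi\Lam_L(\bx)$ are
disjoint, so the events that these points are singular are independent. By
(S.$k$), the probability that $\Lam$ contains $2L$ pairwise separated singular
points is at most
$$\big((2R+1)^2L_{k+2}^{-3}\big)^{2L}\le e^{-2L}.$$
Exclude this event. Choose a maximal family of pairwise separated singular points
in $\Lam$, and let $S\subset\Z$ be the set of their coordinates. Then $|S|\le4L$.
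By maximality,
\begin{equation}\label{cover}
\text{each singular point of $\Lam$ has a coordinate within $2L$ of $S$.}
\end{equation}

\emph{Step 2.} Consider all rectangles $Q\subset\Lam$ of the form
$I\times[y-n,y+n]$ or $[y-n,y+n]\times I$, with $|I|\le W$. We require that each
of them satisfies the conclusion of Theorem \ref{wire}, and that
\begin{equation}\label{norms}
\|G_Q\|\le e^{2L}\quad\text{for all these }Q,\qquad\|G_\Lam\|\le e^{2L}.
\end{equation}
The box $\Lam$ contains at most $(2R+1)^4$ rectangles. By (W1) and Theorem
\ref{wire}, the total probability excluded in Steps 1 and 2 is at most
$$e^{-2L}+(2R+1)^4\big(4\rho(2R+1)^4e^{-2L}+e^{-W/2}\big)\le e^{-L}.$$
The rest of the proof is deterministic.

\smallskip
\emph{Step 3.} Let $(H-E)\psi=0$ on $\Lam_{R-1}(\bu)$. Suppose that
$\Lam_{2n}(\bx)\subset\Lam_{R-1}(\bu)$ and that at least one coordinate of $\bx$
is at distance more than $2n$ from $S$. We claim that
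\begin{equation}\label{half}
|\psi(\bx)|\le\tfrac12\,m,\qquad\text{where }m=\max_{\Lam_{2n}(\bx)}|\psi|.
\end{equation}
The two cases are symmetric, so let $\dist(x_2,S)>2n$. At most
$4L(22L^2+1)\le W/4$ integers lie within $11L^2$ of $S$. Hence there are integers
$\xi_-<x_1<\xi_+$ with
$$\xi_+-\xi_-\le W,\qquad\dist(\xi_\pm,S)>11L^2.$$
The rectangle $Q=[\xi_-+1,\xi_+-1]\times[x_2-n,x_2+n]$ is one of those in Step 2.

Let $\bw=(\xi_\pm,y)$ with $|y-x_2|\le n$, and put $r=10L(L+1)$. Then
$\Lam_r(\bw)\subset\Lam_{2n}(\bx)$. For a point of $\Lam_r(\bw)$, the first
coordinate is more than $11L^2-r\ge2L$ away from $S$, and the second is more than
$n-r\ge2L$ away. By \eqref{cover}, no such point is singular. We may therefore
iterate \eqref{contract} $10L$ times, starting at $\bw$, and get
$|\psi(\bw)|\le2^{-10L}m$.

Now apply \eqref{poisson} in $Q$ at the point $\bx$. On the $2(2n+1)$ boundary
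edges of the long sides, use the bound just obtained and \eqref{norms}. On the at
most $2W$ edges of the short sides, use \eqref{wirebound}. This yields
$$|\psi(\bx)|\le\big(2(2n+1)e^{2L}2^{-10L}+2We^{-W}\big)m\le\tfrac12\,m.$$

\emph{Step 4.} Let $D=\{|z-u_i|:z\in S,\ i=1,2\}$, so that $|D|\le8L$. If both
coordinates of $\bx$ are within $2n$ of $S$, then $\|\bx-\bu\|$ is within $2n$ of
$D$. At most $8L(60Ln+1)$ integers lie within $30Ln$ of $D$. By \eqref{sizes},
there is an integer $R'\in[R/4,R/2]$ with $\dist(R',D)>30Ln$.

Let $\|\bw-\bu\|\in\{R',R'+1\}$. Every $\bx\in\Lam_{20Ln}(\bw)$ satisfies the
assumptions of Step 3. Iterating \eqref{half} $10L$ times, we get
\begin{equation}\label{annulus}
|\psi(\bw)|\le2^{-10L}\max_\Lam|\psi|.
\end{equation}

Take $\psi=G_\Lam\delta_\bv$ with $\|\bv-\bu\|=R$. This function solves the
equation on $\Lam_{R-1}(\bu)$ and is bounded by $e^{2L}$. Let $\chi$ be the
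indicator of $\Lam_{R'}(\bu)$. Then $(H_\Lam-E)\chi\psi=[\Delta,\chi]\psi$. The
right side involves only the values of $\psi$ at the ends of the $4(2R'+1)$
boundary edges of $\Lam_{R'}(\bu)$. By \eqref{norms} and \eqref{annulus},
$$|G_\Lam(\bu,\bv)|=|\psi(\bu)|\le\|G_\Lam\|\,\|[\Delta,\chi]\psi\|
\le8(R+1)\,e^{4L}\,2^{-10L}.$$
Summing over the boundary edges of $\Lam$ and using $2^{10}>e^6$, we obtain
$\gamma_R(\bu,E)\le e^{-L}$.
\end{proof}

\section{Nested walls. Proof of Theorem \ref{main3}}

For the Cauchy distribution, large values of $V$ are frequent enough to surround
the centre of a box with many walls, so no induction on scales is needed. A wall
will be longer than it is high, and for this reason we estimate it in the
Hilbert--Schmidt norm. We use the following case of \cite[Lemma 3.1]{AENSS}.
There is an absolute constant $C_1$ such that, for every Hermitian matrix $A$,
all matrices $M_1,M_2$ of compatible sizes and all $t>0$,
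\begin{equation}\label{weak}
{\rm Leb}\big\{\tau\in\R:\ \|M_1(A+\tau)^{-1}M_2\|_\HS>t\big\}
\le C_1\|M_1\|_\HS\|M_2\|_\HS/t .
\end{equation}
We also use that a tail bound $\P\{X>t\}\le K/t$, for $X\ge0$, implies
$\E X^s\le K^s/(1-s)$ when $0<s<1$.

Fix $g>0$, a bounded $U$ and an interval $J$. Constants $C,c>0$ may depend on
$g$, $\|U\|_\infty$ and $J$, but not on $E\in J$, $\bu$ or $R$. Let $R$ be large,
and put
$$h=R^{0.9},\qquad\lambda=4\lfloor R^{0.95}\rfloor,\qquad
m=\lfloor R^{0.04}\rfloor,\qquad s=1/40.$$
If $|u_1-u_2|\le R/4$, set $c_1=c_2=u_1$ and $r_0=\lceil R/4\rceil$. Otherwise
set $c_i=u_i$ and $r_0=0$. The two intervals
$[c_i-r_0-m\lambda,\,c_i+r_0+m\lambda]$ coincide in the first case and are
disjoint in the second.

For $1\le j\le m$, $i\in\{1,2\}$ and each sign, consider the group of
\emph{candidates}
$$c_i\pm(r_0+r),\qquad(j-1)\lambda<r\le j\lambda,\quad r\equiv2\pmod4.$$
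A candidate $z$ is \emph{high} if $gV(z)\in[h,2h]$. This has probability between
$c/h$ and $C/h$. Thus each group contains a high candidate, except with
probability $4m\exp(-cR^{0.05})$.

Condition on the set of high candidates, assuming that it meets every group.
Write $\P'$ and $\E'$ for the conditional law and expectation. Under $\P'$ the
$V(z)$ are still independent, with densities bounded by $C$. The non-candidates
have the Cauchy law. At a high candidate, $gV$ has density at most $C/h$.

Let $z_{i,j}^\pm$ be the high candidate with the smallest $r$ in its group, and
$$Q_j=[z_{1,j}^-,z_{1,j}^+]\times[z_{2,j}^-,z_{2,j}^+].$$
Then $\bu\in Q_1\subset\dots\subset Q_m\subset\Lam_{R-2}(\bu)$, and corresponding
sides of successive rectangles are at least $4$ apart. By the choice of
$c_1,c_2$, every point of $Q_j\setminus Q_{j-1}$ has a coordinate outside
$\Pi Q_{j-1}$. Let $\partial Q_j\subset Q_j$ be the union of the four sides, and
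put
$$\phi_j=\one_{\partial Q_j}G_{Q_j}\delta_\bu .$$
Let $\cF_j$ be generated by $V$ on $\Pi Q_j$. Let $\cT_j\in\cF_j$ be the event
that $gV(z)\le-h/2$ for at most $R^{0.2}$ sites $z\in\Pi Q_j$. These events
decrease with $j$. The expected number of such sites is at most $CR^{0.1}$, so
the binomial tail bound gives $\P'(\cT_m)\ge1-\exp(-R^{0.2})$.

\begin{Lem}\label{wall}
For large $R$ and $2\le j\le m$,
$$\E'\big[\one_{\cT_j}\|\phi_j\|^s\mid\cF_{j-1}\big]
\le e^{-2}\,\one_{\cT_{j-1}}\|\phi_{j-1}\|^s.$$
\end{Lem}

\begin{proof}
Write $Q=Q_j$ and $Q'=Q_{j-1}$. All probabilities in this proof are under $\P'$
and conditional on $\cF_{j-1}$. The vector
$f=\one_{Q\setminus Q'}\Delta\phi_{j-1}$ is then fixed, and
$\|f\|\le4\|\phi_{j-1}\|$. Extending $G_{Q'}\delta_\bu$ by zero, we have
\begin{equation}\label{grow}
G_Q\delta_\bu=G_{Q'}\delta_\bu-G_Qf .
\end{equation}

\emph{A rough bound.} The restriction of $G_Q$ to $Q\setminus Q'$ is the inverse
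of a Schur complement of size at most $CR^2$. Its eigenvalues satisfy the
assumptions of Lemma \ref{stollmann} in the at most $CR$ variables $gV(z)$,
$z\in\Pi Q\setminus\Pi Q'$. So the norm of this restriction exceeds $t$ with
probability at most $CR^3/t$. Since $\phi_j=-\one_{\partial Q}G_Qf$,
\begin{equation}\label{rough}
\E'\big[\|\phi_j\|^{2s}\mid\cF_{j-1}\big]\le CR^{6s}\|\phi_{j-1}\|^{2s}.
\end{equation}

\emph{The equation on the wall.} Let $D$ be the diagonal part of
$H_{\partial Q}-E$, and let
$P=\one_{\partial Q}\Delta\one_{Q\setminus\partial Q}$. Restrict the equation
$(H_Q-E)G_Q\delta_\bu=\delta_\bu$ to $\partial Q$. As $PG_{Q'}\delta_\bu=0$,
\eqref{grow} gives
\begin{equation}\label{walleq}
(H_{\partial Q}-E)\phi_j=PG_Qf .
\end{equation}
Let $Z$ consist of the sites $z_{i,j-1}^\pm\pm1$ and $z_{i,j}^\pm\mp1$. These are
at most eight non-candidates, and none lies in $\Pi Q'$. Let $D_0$ be obtained
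from $D$ by setting $V=0$ on $Z$. Let $\cA$ be the event that
\begin{itemize}
\item[(i)] $|gV(z)|\le R^{0.3}/2$ for all $z\in Z$, and
\item[(ii)] $|D_0|\ge R^{0.3}$ on $\partial Q$ and $\|D_0^{-1}\|_\HS\le R^{-0.1}$.
\end{itemize}

Condition (i) fails with probability at most $CR^{-0.3}$. As for (ii), each point
of $\partial Q$ has a coordinate $z=z_{i,j}^\pm$. Call its other coordinate $z'$.
If $z'\in Z$ or $gV(z')>-h/2$, then $D_0\ge h/3$ at this point. On $\cT_j$ at
most $4R^{0.2}$ other points remain. Neither the set of these points nor the
event $\cT_j$ depends on the values at the high candidates. Averaging over
$V(z)$, each remaining point has $|D_0|<R^{0.3}$ with probability at most
$CR^{0.3}/h$. If none of them does, then
$$\|D_0^{-1}\|_\HS^2\le CRh^{-2}+4R^{0.2}R^{-0.6}\le R^{-0.2}.$$
Hence $\cT_j\setminus\cA$ has probability at most $CR^{-0.3}$.

On $\cA$ we have $|D|\ge|D_0|/2\ge8$, so \eqref{walleq} gives
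\begin{equation}\label{onA}
\|\phi_j\|\le2\|D^{-1}PG_Qf\|\le4\|D_0^{-1}PG_Qf\|.
\end{equation}

\emph{Averaging over $Z$.} Condition on $V$ outside $Z$. This fixes $D_0$ and
decides (ii). Condition also on the differences of the $V(z)$, $z\in Z$, so that
only a common shift $\tau$ remains random. The Cauchy density obeys
$p(t+t')\ge p(t)/3$ for $|t'|\le1$. Therefore the conditional density of $\tau$
is at most $3^8$.

The shift adds $g\tau N$ to $H_Q$, where $N(\bx)=\one_Z(x_1)+\one_Z(x_2)$. Let
$K=\{\bx\in Q:N(\bx)\ge1\}$. Then $f=\one_Kf$ and $P=P\one_K$. By the Schur
complement formula, the restriction of $G_Q$ to $K$ has the form
$N^{-1/2}(A+g\tau)^{-1}N^{-1/2}$, with $A$ Hermitian and independent of $\tau$.
If (ii) holds, \eqref{weak} bounds the conditional probability of
$\{\|D_0^{-1}PG_Qf\|>t\}$ by $CR^{-0.1}\|f\|/t$.

Use this and \eqref{onA} on $\cA$. On $\cT_j\setminus\cA$, use \eqref{rough} and
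the Cauchy--Schwarz inequality. As $\cT_j\subset\cT_{j-1}$, we obtain
$$\E'\big[\one_{\cT_j}\|\phi_j\|^s\mid\cF_{j-1}\big]
\le C\big(R^{-0.1s}+R^{3s-0.15}\big)\one_{\cT_{j-1}}\|\phi_{j-1}\|^s.$$
Both exponents of $R$ are negative, which proves the lemma.
\end{proof}

Lemma \ref{stollmann}, applied in $Q_1$, gives $\E'\|\phi_1\|^s\le CR^{3s}$. By
Lemma \ref{wall} and Markov's inequality,
$$\P'\big(\cT_m\cap\{\|\phi_m\|>e^{-40m}\}\big)\le CR^{3s}e^{-m}.$$
Now apply \eqref{grow} with $Q'=Q_m$ and $Q=\Lam=\Lam_R(\bu)$. For
$\|\bv-\bu\|=R$ it gives $|G_\Lam(\bu,\bv)|\le4\|G_\Lam\|\,\|\phi_m\|$. By (W1),
$\P\{\|G_\Lam\|>e^m\}\le CR^4e^{-m}$. Removing the conditioning and adding the
exceptional probabilities, we find that for large $R$
$$\P\{\gamma_R(\bu,E)>e^{-m}\}\le e^{-m/2}.$$
This implies (G.$J$) with $\theta=1/2$. Theorem \ref{main3} now follows from
Theorem \ref{reduction}. \qed

\section{Proof of Lemma \ref{barrier}}

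The assumptions are unchanged when $U$ is replaced by $U\circ\sigma$, so it is
enough to consider rectangles $I\times B$. Fix $V$ on $I$.

Suppose first that $B=\{z\}$, with $z\notin I$. Then $H_{I\times B}=A+gV(z)$,
where $A$ is a fixed Hermitian matrix of size at most $W$. The rectangle is a
$W$-barrier unless $\dist(E-gV(z),\spec A)<W^8$. Whatever $U$ and $E$ may be, the
values of $V(z)$ excluded in this way form a set of Lebesgue measure at most
\begin{equation}\label{forbidden}
2W^9/g .
\end{equation}

\emph{Condition {\rm (T)}.} Take $q=1$, and suppose that the tail is on the
right; the other case is symmetric. As $g\ge1$, the admissible values in
$[4W^9,8W^9]$ have measure at least $1$. For large $W$ their probability is
therefore at least
$$\exp\big(-(\ln(8W^9))^{a_0}\big)\ge\exp\big(-(\ln W)^{a_0+1}\big).$$
So (B) holds with $a=a_0+1$.

\emph{Condition {\rm (E)}.} If $g\ge W^{10}$, take $q=1$ again. By
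\eqref{forbidden}, the probability of a barrier is at least $1-2\rho/W$, which is
at least $1/2$ for large $W$.

If $g<W^{10}$, take $q=\lceil40\ln W\rceil+1$. Suppose that
$E\ge g(v_-+v_+)+\|U\|_\infty+6$, and consider the event that
$V(z)\le v_-+1/g$ for all $z\in B$. For large $W$ its probability is at least
$$(cW^{-10\kappa})^q\ge\exp\big(-(\ln W)^3\big).$$
On this event, throughout $I\times B$,
$$U(\bx)+gV(x_1)+gV(x_2)\le\|U\|_\infty+gv_++gv_-+1\le E-5.$$
Thus $H_{I\times B}-E=\Delta_{I\times B}-D$ with $D\ge5$ diagonal, and
$$G_{I\times B}=-\sum_{j\ge0}D^{-1}\big(\Delta_{I\times B}D^{-1}\big)^j.$$
Only the terms with $j\ge q-1$ connect the first row to the last. The
corresponding block has norm at most $(4/5)^{q-1}\le W^{-8}$, so $I\times B$ is a
$W$-barrier. If $E\le g(v_-+v_+)-\|U\|_\infty-6$, the same argument applies to
the event that $V\ge v_+-1/g$ on $B$. Hence (B) holds with $a=3$ and with $W_0$
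depending only on $c$, $\kappa$ and $\rho$. \qed

\end{document}
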